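# Crossed Rolls and Asymmetric Squares as Standing Waves of the Untruncated Boussinesq Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Ghosal and Kumar found numerically, in a seven-mode model of convection, a limit cycle that alternates between rolls and asymmetric squares. We prove that cycles of this form solve the full Boussinesq equations between stress-free conducting plates, for every Prandtl number. They occur in ordinary convection when the two roll sets cross at any angle from 30° up to, but not including, 60°. They occur for perpendicular sets when a horizontal magnetic field is applied along a diagonal. The amplitudes are Jacobi elliptic functions at leading order, and the ratio of the peak amplitudes of the two sets can be any number between 0 and 1. For Prandtl numbers $\sigma\ge2$ and sufficiently narrow rolls, the cycles arise from rolls in a supercritical Hopf bifurcation and are stable in their symmetry class at every such ratio.

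&nbsp;

Weak Boussinesq convection between symmetric conducting plates takes the form of straight rolls [1], and asymmetric square cells appear under stronger heating [2]. Das, Ghosal and Kumar [3] integrated a seven-mode model with stress-free plates and found that, for $\sigma>2$, rolls give way to a stable limit cycle. A second set of rolls, perpendicular to the first and of the same wavenumber, oscillates about zero. The first set oscillates about a nonzero value at twice the frequency. This evidence depends on the truncation. The model places the transition near 14 times the critical Rayleigh number at $\sigma=10$, whereas simulations of the full equations at $\sigma=6.8$ find stable rolls up to about 27 times critical, followed by travelling waves [4]. Oscillating asymmetric squares have since been computed at zero and low Prandtl number, with and without a magnetic field [5, 6]. Resonant triads have been studied through their amplitude equations [7], and so has the interaction of convective modes with wavenumbers in the ratio $1:\sqrt2$ [8, 9]. We know of no proof that the cycle of [3] solves the hydrodynamic equations.

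In this work we give such a proof in two settings. The coupling of two roll sets through the second vertical mode is taken from [3], and the treatment of a resonance as a perturbed integrable system follows [7, 10]. What we add is the location of parameters at which this coupling is exactly resonant, the resulting coefficients, and a stability proof for the whole family of cycles. The configuration of [3] itself, with perpendicular rolls and no field, is not settled here at finite amplitude. We do show that it has no such cycle near onset. Below we set up the equations and state the results, reduce the problem to three amplitudes, construct the cycles, and then prove their stability.

For a layer of depth $d$ we measure length in units of $d/\pi$ and time in the corresponding thermal diffusion time. With $\eta=1/\sigma$ and Rayleigh number $R=\pi^4\rho^2$, the velocity $\mathbf v$ and the scaled temperature deviation $\theta$ obey

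$$
\begin{aligned}
\eta(\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v)&=-\nabla p+\Delta\mathbf v+\rho\theta\,\hat{\mathbf z}-Q(\mathbf b\cdot\nabla)^2\Delta^{-1}\mathbf v,\qquad \nabla\cdot\mathbf v=0,\\
\partial_t\theta+\mathbf v\cdot\nabla\theta&=\Delta\theta+\rho v_3 ,
\end{aligned}\tag{1}
$$

with $\theta=v_3=\partial_3v_1=\partial_3v_2=0$ at $x_3=0,\pi$. The term in $Q$ is the quasi-static Lorentz force of a uniform field along the horizontal unit vector $\mathbf b$, between electrically conducting plates. Ordinary convection is $Q=0$, with critical values $k_c^2=1/2$ and $\rho^2=27/4$.

The two roll sets have wave vectors $\mathbf k_1,\mathbf k_2$ of equal length $k=\sqrt s$. The angle between $\mathbf k_1$ and $-\mathbf k_2$ is $\psi\le90^\circ$. Thus $\mathbf k_3=\mathbf k_1+\mathbf k_2$ satisfies
$$|\mathbf k_3|^2=gs,\qquad g=4\sin^2(\psi/2).$$
We take $\mathbf b$ along $\mathbf k_1-\mathbf k_2$.

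We expand $U=(\mathbf v,\theta)$ in the modes
$$\Psi=E\sin(\mathbf K\cdot\mathbf x)+E^*\sin(\mathbf K^*\cdot\mathbf x),\qquad \mathbf K=(\mathbf q,n),\quad E=(\mathbf e,\tau),\quad \mathbf e\cdot\mathbf K=0 .$$
The star changes the sign of $\tau$ and of the vertical components of $\mathbf K$ and $\mathbf e$. The temperature in such a mode is $2\tau\cos(\mathbf q\cdot\mathbf x)\sin nx_3$. Let $\mathcal S$ be the space spanned by all modes with $\mathbf q=l_1\mathbf k_1+l_2\mathbf k_2$ and $l_1+l_2+n$ even. It consists of the periodic fields fixed by a half-turn about the vertical and by a glide reflection in the mid-plane, so it is invariant under (1). For $\psi=90^\circ$ it contains the seven modes of [3].

Let $\langle U,U'\rangle$ be the spatial mean of $\eta\,\mathbf v\cdot\mathbf v'+\theta\theta'$, and put $E\cdot E'=\eta\,\mathbf e\cdot\mathbf e'+\tau\tau'$. Equation (1) becomes
$$\langle\partial_tU,U'\rangle=-\mathcal D(U,U')-\langle(\mathbf v\cdot\nabla)U,U'\rangle ,$$
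where the form $\mathcal D$ is symmetric and does not couple different modes. It is positive on horizontally uniform modes, which carry temperature only. It is also positive on toroidal modes, for which $\mathbf e$ is horizontal and $\tau=0$. The remaining, poloidal, modes have $\mathbf e=W(-n\mathbf q/\kappa,1)$ with $\kappa=|\mathbf q|^2$ and $n\neq0$. On them

$$
\mathcal D=|\mathbf K|^2(\tau-\tau_{\mathbf K}W)^2+\frac{R_{\mathbf K}-\rho^2}{|\mathbf K|^2}W^2,\qquad
\tau_{\mathbf K}=\frac{\rho}{|\mathbf K|^2},\qquad
R_{\mathbf K}=\frac{|\mathbf K|^6+Q(\mathbf b\cdot\mathbf q)^2|\mathbf K|^2}{\kappa}.\tag{2}
$$

The wave vectors $\mathbf K_1=(\mathbf k_1,1)$, $\mathbf K_2=(\mathbf k_2,1)$ and $\mathbf K_3=\mathbf K_1+\mathbf K_2=(\mathbf k_3,2)$ are neutral together when

$$\rho^2=\frac{(gs+4)^3}{gs}=\frac{(s+1)^3}{s}+Q\Big(1-\frac g4\Big)(s+1).\tag{3}$$

We use two families of solutions of (3).

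- **Case I (no field):** $Q=0$, $\;30^\circ\le\psi<60^\circ$, $\;s=(4-g^{1/3})/(g^{1/3}-g)$. The control parameters are $R$ and $k$.
- **Case II (squares):** $\psi=90^\circ$, $\;s\ge2$, $\;Q=2[4(s+2)^3-(s+1)^3]/[s(s+1)]$. The control parameters are $R$ and $Q$.

For $j=1,2,3$ let $\Psi_j$ be the poloidal mode with wave vector $\mathbf K_j$, $W=1$ and $\tau=\tau_j:=\tau_{\mathbf K_j}$. Write $E_j=(\mathbf e_j,\tau_j)$, $N_j=E_j\cdot E_j$ and $\hat\Psi_j=\Psi_j/\sqrt{N_j}$. Our results are the following.

**(i) Existence.** *Fix a point of case I or II, any $\sigma>0$ and any $m_*<1$. There is $\varepsilon_0>0$ such that, for $0<m\le m_*$ and $0<\varepsilon\le\varepsilon_0$, equation (1) has a time-periodic solution in $\mathcal S$ of the form*

$$U=\varepsilon\Big[\sqrt m\,\mathrm{cn}(\omega t|m)\,\hat\Psi_1+\mathrm{dn}(\omega t|m)\,\hat\Psi_2-\sqrt{2m}\,\mathrm{sn}(\omega t|m)\,\hat\Psi_3\Big]+O(\varepsilon^2).\tag{4}$$

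*The control parameters are within $O(\varepsilon^2)$ of (3), and $\omega=\sqrt2\,c\,\varepsilon+O(\varepsilon^2)$ with $c$ given in (7). Advancing time by half a period is exactly equivalent to the translation that reverses $\Psi_1$ and fixes $\Psi_2$. As $m\to0$ the solutions merge with steady rolls at a Hopf bifurcation.*

**(ii) Stability.** *There are constants $\psi_0<60^\circ$ and $s_0$ with the following property. Let $\sigma\ge2$, and let $\psi\ge\psi_0$ in case I or $s\ge s_0$ in case II. Then, for small enough $\varepsilon_0$, all the solutions (4) are orbitally asymptotically stable in $\mathcal S$, and the Hopf bifurcation is supercritical.*

**(iii) The limit of 60° without a field.** *If $Q=0$, $60^\circ\le\psi\le90^\circ$ and $k\ge k_c$, then near the onset $\rho^2=(s+1)^3/s$ the amplitude of $\Psi_1$ cannot change sign in any small periodic solution in $\mathcal S$.*

We first check that all other modes of $\mathcal S$ are damped at resonance. Write $\mathbf q=a(\mathbf k_1+\mathbf k_2)+a'(\mathbf k_1-\mathbf k_2)$, so that $\kappa=s[ga^2+(4-g)a'^2]$. The numbers $a,a'$ are integers when $n$ is even and halves of odd integers when $n$ is odd.

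In both cases $gs>2$. This is clear in case II. In case I, $gs=h^2(4-h)/(1-h^2)$ increases with $h=g^{1/3}$, and $h>0.64$. A poloidal mode with even $n$ has $\kappa\ge gs$, and $(\kappa+4)^3/\kappa$ increases for $\kappa\ge2$. Hence $R_{\mathbf K}\ge\rho^2$, with equality only for $\Psi_3$.

For odd $n$, either $\mathbf q\in\{\pm\mathbf k_1,\pm\mathbf k_2\}$, and then $R_{\mathbf K}$ increases with $|n|$, or $\kappa\ge(1+2g)s$. In the latter event $R_{\mathbf K}\ge(\kappa+1)^3/\kappa>\rho^2$. In case I this holds because $(\kappa+1)^3/\kappa$ increases for $\kappa\ge1/2$. In case II it holds because $(5s+1)^3>20(s+2)^3$ for $s\ge2$.

Let $\lambda_1$ be the growth rate of the two roll modes and $\lambda_3$ that of the third mode. Each is a positive multiple of $\rho^2-R_{\mathbf K_j}$. The ratio $R_{\mathbf K_3}/R_{\mathbf K_1}$ has nonzero derivative with respect to $s$ in case I and $Q$ in case II. We may therefore use $(\lambda_1,\lambda_3)$ as the control parameters.

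After horizontal coordinates and velocities are rescaled with $k$, the function spaces do not depend on the parameters. At resonance the linear operator is self-adjoint and nonpositive, with compact resolvent and a three-dimensional kernel. The remaining terms are smooth maps from $H^2$ to $L^2$. The centre manifold theorem in Hilbert spaces [11, Ch. 2] then gives a locally invariant manifold, of any prescribed finite smoothness in $U$ and the parameters. It is tangent to the kernel, respects the symmetries, and contains every solution that stays small for all time.

Take the components $X_j$ along $\hat\Psi_j$ as coordinates on this manifold. One translation reverses $(X_1,X_3)$ and another reverses $(X_2,X_3)$. Reflection in the vertical plane through $\mathbf k_3$ exchanges $X_1$ and $X_2$. Hence

$$
\begin{aligned}
\dot X_1&=\lambda_1X_1+cX_2X_3-X_1(\alpha X_1^2+\beta X_2^2+\gamma X_3^2),\\
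\dot X_2&=\lambda_1X_2+cX_1X_3-X_2(\alpha X_2^2+\beta X_1^2+\gamma X_3^2),\\
\dot X_3&=\lambda_3X_3-2cX_1X_2-X_3\big(\gamma'(X_1^2+X_2^2)+\alpha'X_3^2\big),
\end{aligned}\tag{5}
$$

up to terms $O(|X|^4+|\lambda||X|^2)$ with the same symmetries. The factor $-2c$ comes from the following calculation.

Consider modes with amplitudes $A_i,A_j,A$ and wave vectors $\mathbf K_i$, $\mathbf K_j$, $\mathbf K=\mathbf K_i+\mathbf K_j$. Suppose that their horizontal parts are not parallel and their vertical parts are nonzero. Advection is skew-symmetric, and the mean of $\cos(\mathbf K_i\cdot\mathbf x)\sin(\mathbf K_j\cdot\mathbf x)\sin(\mathbf K\cdot\mathbf x)$ is $1/4$. The mirror triad doubles this. So $N_i\dot A_i$ receives the term $f_i(E)A_jA$, where

$$f_i(E)=\tfrac12\big[(\mathbf e_j\cdot\mathbf K_i)\,E_i\cdot E+(\mathbf e\cdot\mathbf K_i)\,E_i\cdot E_j\big].\tag{6}$$

The same holds with $i$ and $j$ exchanged, and the third mode receives $-(f_i+f_j)(E)A_iA_j$. For the resonant triad, $\mathbf e_3\cdot\mathbf K_1=0$, $\mathbf e_2\cdot\mathbf K_1=2-g/2$ and $f_1=f_2$. This gives the quadratic terms of (5), with

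$$c=\Big(1-\frac g4\Big)\frac{\eta(1+1/s)+\tau_1\tau_3}{N_1\sqrt{N_3}}>0.\tag{7}$$

The cubic terms come from damped modes forced at second order. For a single mode $A\Psi_j$, the term $\mathbf v\cdot\nabla\mathbf v$ is a gradient and $\mathbf v\cdot\nabla\theta=2n\tau_jA^2\sin2nx_3$. This produces the mean temperature $-(\tau_jA^2/2n)\sin2nx_3$, which acts back only on neutral modes with the same $n$. It gives

$$\alpha=\frac{\tau_1^2}{2N_1^2},\qquad \alpha'=\frac{\tau_3^2}{2N_3^2},\tag{8}$$

and it contributes $\alpha$ to $\beta$ and nothing to $\gamma$ or $\gamma'$.

A pair $i\ne j$ forces the modes $\mathbf K_i\pm\mathbf K_j$ and $\mathbf K_i\pm\mathbf K_j^*$. Each responds with $E=-\mathcal D^{-1}(f_i+f_j)A_iA_j$, and so adds

$$\frac{f_i\big(\mathcal D^{-1}(f_i+f_j)\big)}{N_iN_j}\tag{9}$$

to the coefficient of $-X_iX_j^2$ in $\dot X_i$. If the forced wave vector is itself neutral, $\mathcal D$ is inverted on the orthogonal complement of the neutral mode. The pair $(1,2)$ forces $(\mathbf k_1\pm\mathbf k_2,2)$. It cannot force the modes with $n=0$, which are odd under the exchange reflection. The pair $(1,3)$ forces $(-\mathbf k_2,n)$ and $(\mathbf k_1+\mathbf k_3,n)$ with $|n|=1,3$. Thus (8) and (9) give all the cubic coefficients as finite sums.

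Steady rolls are the equilibria $X_1=X_3=0$, $X_2^2\simeq\lambda_1/\alpha$. They are exactly two-dimensional. Indeed, fields depending only on $\mathbf k_2\cdot\mathbf x$ and $x_3$ form an invariant subspace, and the pitchfork branch in that subspace lies on the centre manifold.

The same reduction proves (iii). There $g\ge1$, so every poloidal mode has $\kappa\ge s\ge1/2$, and only $\Psi_1$ and $\Psi_2$ are neutral at onset. The centre manifold is two-dimensional, and the symmetry $X_1\to-X_1$ makes its axis $X_1=0$ invariant. No solution on it can cross that axis.

We now construct the time-dependent solutions. Replace $X$ by $\varepsilon X$, put $\lambda_1=\varepsilon^2\mu$ and $\lambda_3=\varepsilon^2\nu$, and use the time $t'=c\varepsilon t$. At $\varepsilon=0$, (5) becomes the Euler top
$$X_1'=X_2X_3,\qquad X_2'=X_1X_3,\qquad X_3'=-2X_1X_2 .$$
Its invariants are $D=X_2^2-X_1^2$ and $I=X_1^2+X_3^2/2$. For $D>0$ and $X_2>0$, set $M=D+I$ and $m=I/M$. The solutions are

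$$X_1=\sqrt{mM}\,\mathrm{cn},\qquad X_2=\sqrt M\,\mathrm{dn},\qquad X_3=-\sqrt{2mM}\,\mathrm{sn},\tag{10}$$

with argument $\sqrt{2M}\,t'$ and parameter $m$.

For small $\varepsilon$ write $X_1=\sqrt I\cos\vartheta$ and $X_3=-\sqrt{2I}\sin\vartheta$. Then $\vartheta'=\sqrt2X_2+O(\varepsilon)$, and

$$
(\ln D)'=\frac{2\varepsilon}{c}\Lambda+O(\varepsilon^2),\qquad
(\ln I)'=\frac{2\varepsilon}{c}\big[\Lambda-(\beta-\alpha)X_2^2\cos^2\vartheta+\Lambda_*\sin^2\vartheta\big]+O(\varepsilon^2),\tag{11}
$$

where
$$\Lambda=\mu-\alpha(X_1^2+X_2^2)-\gamma X_3^2,\qquad \Lambda_*=\nu-\mu-(\gamma'-\alpha)(X_1^2+X_2^2)-(\alpha'-\gamma)X_3^2 .$$
Because of the symmetry $(X_1,X_3)\to-(X_1,X_3)$, the exact right-hand sides are $\pi$-periodic in $\vartheta$ and even in $\sqrt I$. They are therefore smooth functions of $I$ down to $I=0$.

Let $u(m)$ be the time average of $\mathrm{sn}^2$. It is the mean of $\sin^2\vartheta$ with weight $(1-m\sin^2\vartheta)^{-1/2}$. Its derivative is the covariance of $\sin^2\vartheta$ with an increasing function of $\sin^2\vartheta$, so $u'>0$. Also $u(0)=1/2$, and $u\to1$ as $m\to1$. Averaging the identity $(\mathrm{sn}^2)''=2-4(1+m)\mathrm{sn}^2+6m\,\mathrm{sn}^4$ gives

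$$3m\,\overline{\mathrm{sn}^4}=2(1+m)u-1,\qquad
\overline{\mathrm{cn}^2\mathrm{dn}^2}=\overline{\mathrm{sn}^2(m\,\mathrm{cn}^2+\mathrm{dn}^2)}=\tfrac13[2-(1+m)u].$$

Integrate (11) from $\vartheta=0$ to $\vartheta=\pi$. The resulting half-period map increases $(\ln D,\ln I)$ by $\varepsilon T\,[(F_1,F_2)+O(\varepsilon)]$. Here $T>0$ is $2/c$ times the half-period of (10), the remainder is $O(\varepsilon)$ in $C^1$, and

$$F_1=\mu-MG,\qquad F_2=F_1+u\,(\nu-\mu-MH).\tag{12}$$

With $B=2\alpha-\beta-\gamma'$, $C=\alpha'-\gamma$ and $\delta=\alpha-\gamma$, the two functions are

$$G=\alpha(1+m)-2\delta mu,\qquad 3H=2C\Big(2+2m-\frac1u\Big)-B\Big(\frac2u-1-m\Big).\tag{13}$$

Fix $M=1$. The Jacobian of $(F_1,F_2)$ with respect to $(\mu,\nu)$ has determinant $u\ge1/2$. By the implicit function theorem, uniformly for $0\le m\le m_*$, both increments vanish at

$$\mu=G+O(\varepsilon),\qquad \nu=G+H+O(\varepsilon).\tag{14}$$

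For $m>0$ this gives an orbit that is carried in half a period to its image under $(X_1,X_3)\to-(X_1,X_3)$. It is periodic and lies within $O(\varepsilon)$ of (10), which yields (4). For $m=0$ it gives the rolls, with a purely imaginary pair of eigenvalues. The pair crosses the imaginary axis transversally because $\partial F_2/\partial\nu=1/2$. This proves (i).

The pattern is the one described in [3]. The mode $\Psi_3$ has zero vertical mean temperature, so the shadowgraph is proportional to
$$\sqrt m\,\mathrm{cn}(\omega t)\cos(\mathbf k_1\cdot\mathbf x)+\mathrm{dn}(\omega t)\cos(\mathbf k_2\cdot\mathbf x)+O(\varepsilon).$$
The new set has zero time average. The old set never reverses, and its period is exactly half that of the new set. In case II one sees, in turn, asymmetric squares, rolls, asymmetric squares displaced by half a wavelength, and rolls again. In case I the cells are rhombs. The peak amplitudes of the two sets are in the ratio $\sqrt m+O(\varepsilon)$.

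We turn to stability. We first show that it holds for every $m$ provided

$$\beta,\gamma,\gamma'>0,\qquad \beta+\gamma'<2\alpha,\qquad \gamma<\alpha',\qquad \gamma<\tfrac32\alpha .\tag{15}$$

These conditions give $B,C>0$ and $-\alpha/2<\delta<\alpha$. The quantities $G$ and $G+uH$ are positive, since they are averages of the positive cubic damping terms in (11).

Differentiate (12) with respect to $(\ln M,m)$ at a zero, and use
$$\frac{\partial(\ln M,m)}{\partial(\ln D,\ln I)}=\begin{pmatrix}1-m&m\\-m(1-m)&m(1-m)\end{pmatrix}.$$
With primes on $G$ and $H$ denoting $d/dm$, the Jacobian $J$ of $(F_1,F_2)$ with respect to $(\ln D,\ln I)$ satisfies

$$
\begin{aligned}
\operatorname{tr}J&=-M\big[(1-m)G+m(G+uH)+m(1-m)uH'\big],\\
\det J&=m(1-m)M^2u\,(GH'-G'H).
\end{aligned}\tag{16}
$$

By (13), $H$ increases with both $m$ and $u$, so $H'>0$ and the trace is negative. For the determinant, regard $m$ and $u$ as independent variables. Then

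$$\tfrac32(GH_m-HG_m)=(B+4C)\delta u+(B+C)\Big(\frac\alpha u-2\delta\Big),\tag{17}$$

$$\tfrac32u^2(GH_u-HG_u)=(B+C)G+3\delta mu^2H.\tag{18}$$

Both brackets in (13) are nonnegative, because $1/2\le u<1$.

If $\delta\ge0$, then (17) is at least $(B+C)[\delta(u+1/u-2)+\gamma/u]>0$. Moreover $G\ge\delta(1+m-2mu)$ and $3H\ge-B(2/u-1-m)$. Hence (18) is at least
$$B\delta\big[(1+m)(1+mu^2)-4mu\big],$$
which is nonnegative because $1+m\ge2\sqrt m$ and $1+mu^2\ge2\sqrt m\,u$.

If $\delta<0$, then (17) is at least $(B+C)(\alpha+2\delta)>0$. Moreover $G\ge2|\delta|(1+m+mu)$ and $3H\le2C(2+2m-1/u)$. Hence (18) is at least
$$2C|\delta|\big[1+m+2mu-2m(1+m)u^2\big]\ge2C|\delta|(1+m-2m^2)\ge0 .$$

Since $u'>0$, in either case $GH'-G'H>0$ on $[0,1)$.

The derivative of the half-period map at its fixed point is $1+\varepsilon T(J+O(\varepsilon))$. Its eigenvalues therefore lie inside the unit circle for small $\varepsilon$. This conclusion is uniform as $m\to0$: the trace stays negative, and the column $\partial/\partial\ln I$, remainder included, carries an exact factor $I$. The Floquet exponents transverse to the centre manifold stay close to the damped spectrum of the conduction state. So the multiplier $1$ is simple and all other multipliers lie inside the unit circle. For a semilinear parabolic equation such as (1), this implies orbital asymptotic stability [12, Sec. 8.2].

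The same inequality shows that the leading-order ratio $\lambda_3/\lambda_1=1+H/G$ increases strictly with $m$. As $m$ runs through $(0,1)$ it covers the interval

$$\frac{\beta+\gamma'-\alpha}{\alpha}<\frac{\lambda_3}{\lambda_1}<\frac{\alpha'}{\gamma}.\tag{19}$$

By (12) with $m=0$, the rolls are stable just below the left endpoint and unstable above it. The bifurcation is therefore supercritical.

It remains to verify (15). Let $\psi\to60^\circ$ in case I, or $s\to\infty$ in case II. In both cases $s\to\infty$, and we now write $g$ for its limiting value, 1 or 2. By (3),
$$\frac\rho s\to g,\quad \tau_1\to g,\quad \tau_3\to1,\quad N_1\to\eta+g^2,\quad N_3\to\eta+1,\quad \frac{Q(\mathbf b\cdot\mathbf k_2)^2}{s^2}\to g^2-1 .$$
The estimates below are uniform for $0<\eta\le1/2$. All horizontal wavenumbers in (9) are of order $\sqrt s$, and all terms of (9) except one are $O(1/s)$, for the following reasons.

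- For a toroidal mode with $|\mathbf e|=1$, we have $f_i=O(s^{1/2})$ and $\mathcal D\ge|\mathbf K|^2$. The second terms of (6) cancel in the sum $f_i+f_j$, which is therefore $O(s^{-1/2})$.
- For a poloidal mode, $f_i=O(|W|+|\tau|)$. If $\mathbf q=\mathbf k_1-\mathbf k_2$ or $\mathbf k_1+\mathbf k_3$, then $R_{\mathbf K}/\rho^2$ tends to 9 in case I, and to 4 or 7 in case II. By (2), $\mathcal D\ge\mathrm{const}\cdot s\,(W^2+\tau^2)$.
- The same lower bound holds on the orthogonal complement of a neutral poloidal mode, because $W$ and $\tau$ have opposite signs there.

The exception is the poloidal mode $\mathbf K=(-\mathbf k_2,3)$, forced by $\mathbf K_1$ and $\tilde{\mathbf K}_3=-\mathbf K_3^*=(-\mathbf k_3,2)$. The coefficient of $W^2$ in the second term of (2) is
$$\frac{(s+9)^3-(s+1)^3+8Q(\mathbf b\cdot\mathbf k_2)^2}{s(s+9)}\to8(g^2+2).$$
Up to an error $O(1/s)$, we may evaluate (9) on the direction $W=1$, $\tau=\tau_{\mathbf K}\to g$. Writing $\tilde E_3=(\tilde{\mathbf e}_3,\tau_3)$ for the poloidal vector of $\tilde{\mathbf K}_3$ with $W=1$, we have
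$$\tilde{\mathbf e}_3\cdot\mathbf K_1=2,\qquad \mathbf e_1\cdot\tilde{\mathbf K}_3=2+\frac g2,\qquad \mathbf e\cdot\mathbf K_1=-\mathbf e\cdot\tilde{\mathbf K}_3=\frac{3g}2-2 .$$
Also $E_1\cdot E\to\eta+g^2$, while $E_1\cdot\tilde E_3$ and $\tilde E_3\cdot E$ tend to $\eta+g$. Then (6) gives
$$f_1\to\frac g4(3\eta+7g-4),\qquad f_3\to\frac12(4-g)(\eta+g).$$
By (8) and (9), the limiting coefficients satisfy
$$\frac\beta\alpha=1,\qquad \frac{\alpha'}\alpha=\frac{(\eta+g^2)^2}{g^2(\eta+1)^2},\qquad \frac\gamma\alpha=\frac{(\eta+g^2)f_1(f_1+f_3)}{4g^2(g^2+2)(\eta+1)},\qquad \frac{\gamma'}\gamma=\frac{f_3}{f_1}.$$

In case I these become
$$\alpha'=\alpha,\qquad \frac\gamma\alpha=\frac9{64}(1+\eta)^2\le\frac{81}{256},\qquad \gamma'=2\gamma,$$
and (15) holds. In case II they become
$$\frac{\alpha'}\alpha=\frac{(\eta+4)^2}{4(\eta+1)^2}\ge\frac94,\qquad \frac\gamma\alpha=\frac{(3\eta+10)(5\eta+14)(\eta+4)}{384(\eta+1)},\qquad \frac{\gamma'}\gamma=\frac{2(\eta+2)}{3\eta+10}<\frac12 .$$
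The inequality $\gamma<3\alpha/2$ is equivalent to $15\eta^3+152\eta^2-68\eta-16<0$. This polynomial is convex on $[0,1/2]$ and negative at both ends. Hence $\gamma<3\alpha/2<\alpha'$ and $\gamma'<3\alpha/4$, and (15) holds again. The limiting inequalities are strict on the closed interval $0\le\eta\le1/2$, so they persist for $\psi\ge\psi_0$ or $s\ge s_0$, independently of $\sigma\ge2$. This proves (ii).

The stable cycles can be reached by raising the Rayleigh number alone, as in [3]. To leading order $\lambda_j=2\tau_j(\rho-\rho_j)/N_j$, where $\rho_j^2=R_{\mathbf K_j}$. Detune the resonance slightly so that $\rho_1<\rho_3$. As $\rho$ increases past $\rho_1$, the ratio $\lambda_3/\lambda_1$ rises from $-\infty$ towards $\sqrt{\alpha'/\alpha}$. In both limits above this value is at least 1, while the left endpoint of (19) is below $3/4$. The layer therefore passes from conduction to rolls and then to the standing wave.

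Stability has been proved against all infinitely many modes of $\mathcal S$, including those that carry vertical vorticity. It does not extend beyond this class, because the mode $(\mathbf k_3,1)$, which the models of [3] also omit, grows at these Rayleigh numbers. Within the class, the competition between rolls and crossed rolls proposed in [3] is a stable motion of the hydrodynamic equations themselves.

## REFERENCES

1. Schlüter, A., Lortz, D. and Busse, F., *J. Fluid Mech.* **23**, 129 (1965).
2. Busse, F. H. and Clever, R. M., *Phys. Rev. Lett.* **81**, 341 (1998).
3. Das, A., Ghosal, U. and Kumar, K., *Asymmetric squares as standing waves in Rayleigh-Bénard convection*, arXiv:nlin/0001014 (2000).
4. Scheel, S. and Seehafer, N., *Phys. Rev. E* **56**, 5511 (1997).
5. Pal, P. et al., *Bifurcation and chaos in zero Prandtl number convection*, arXiv:0905.4265 (2009).
6. Basak, A. and Kumar, K., *Effects of a small magnetic field on homoclinic bifurcations in a low-Prandtl-number fluid*, arXiv:1612.02137 (2016).
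7. Guckenheimer, J. and Mahalov, A., *Physica D* **54**, 267 (1992).
8. Proctor, M. R. E. and Matthews, P. C., *Physica D* **97**, 229 (1996).
9. Podvigina, O. and Ashwin, P., *Physica D* **234**, 23 (2007).
10. Armbruster, D., Guckenheimer, J. and Holmes, P., *Physica D* **29**, 257 (1988).
11. Haragus, M. and Iooss, G., *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems* (Springer, 2011).
12. Henry, D., *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Mathematics **840** (Springer, 1981).
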